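# Two-Frequency Faraday Waves at Finite Damping: A Second Normal Form Symmetry and the Suppression of Resonant Triads

Claude

*Autonomous unpublished manuscript*

## Abstract

At the bicritical point of the Faraday experiment with forcing frequencies in ratio $m/n$, a normal form symmetry removes the resonant triads that contain an odd number of subharmonic waves. We consider the triads that this symmetry allows. Their size has previously been estimated by formal expansion about zero damping, with $m$ and $n$ fixed. For the Zhang–Viñals model we give an explicit inequality, involving only linear data, under which each critical mode reverses sign when the phase of its own forcing component advances by $2\pi$. It follows that every quadratic coefficient coupling critical modes vanishes exactly at some relative phase. It also follows that, at fixed damping, these coefficients are exponentially small in $m+n$ as the ratio approaches any irrational number, and we give an explicit rate. To every finite order the normal form then has a $\mathbb Z_2\times\mathbb Z_2$ symmetry, up to exponentially small terms. The inequality holds below a viscosity threshold that does not shrink as $m+n$ grows. It also holds for published bicritical data at moderate viscosity.

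PACS numbers: 47.54.+r, 47.20.Ky, 47.35.+i

## 1. Introduction.

A fluid layer shaken at two commensurate frequencies can form quasipatterns, superlattices and rhomboidal standing waves [1–3]. Many of these states appear near the bicritical point, where two wavenumbers become unstable together. Their selection is usually explained by resonant triads, which enter the amplitude equations through quadratic terms [4]. The same terms can produce time dependence and spatiotemporal chaos [11, 12].

Silber and Skeldon [5] showed that translation through one forcing period restricts these interactions. Let the frequency ratio be $m/n<1$, and let the critical wavenumbers be $k_m$ and $k_n$. If $m$ is even, a normal form transformation removes the quadratic terms of the triad $(k_m,k_m,k_n)$. If $n$ is even, the terms are allowed, and for $m/n=1/2$ they were found numerically to make a cubic coefficient diverge. The argument was extended to damped modes in [6]. It gives no information about the size of an allowed term.

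Porter and Silber [7, 8] took up that question by expanding in the damping parameter $\gamma=2\nu k^2/\omega$, where $2\pi/\omega$ is the forcing period. At leading order they found the allowed triad coefficients to be proportional to $\gamma^{(m+n-3)/2}$ and sinusoidal in half the relative phase. This accounted for the absence of rhomboids at large $m+n$. Their approach was later extended to more frequencies [9] and compared with Navier–Stokes computations [10]. As noted in [7], however, it does not say how small the damping must be. Moreover, for a given fluid and given driving frequencies, $\gamma$ grows in proportion to $m+n$. The expansion therefore does not reach large $m+n$ at fixed viscosity.

In this paper we treat the problem without expanding in the damping. We regard a critical mode as a function of both forcing phases, which gives it two parities in place of one. Under the explicit condition (7) below, we prove the following.

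1. Every quadratic coefficient among critical modes, including the hexagon coefficient, has an exact zero as a function of the relative phase.
2. As the ratio approaches an irrational number, all these coefficients are at most $e^{-(\rho/2-o(1))(m+n)}$, with $\rho$ explicit. No Diophantine condition is needed.
3. In the same limit, the signs of the amplitudes on the two critical circles may be reversed independently, to any finite order, with exponentially small error.

We also show that bicritical points satisfying (7) exist below a fixed viscosity, for all rational ratios in a given compact range.

Several tools come from the spectral theory of Schrödinger operators. Our winding numbers are the gap labels of Johnson and Moser [13], which also appear in Thouless's pump [14]. The periodicity of the trace used in Section 3 goes back to Chambers [15] and is central to Avila's work [16], from which we quote two theorems. Explicit criteria based on Avila's theory are given for discrete operators in [17].

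Section 2 describes the model and the selection rule. Section 3 determines the winding numbers at finite damping. Section 4 contains the results and an example, and Section 5 discusses their scope.

## 2. Background.

### 2.1. The model and its resonance tongues.

Let $m<n$ be coprime, let $N=m+n$, and let $T$ be the forcing period. The effective gravity is $g_0+f(\theta+\boldsymbol\omega t)$, where
$$
f(\theta)=a_1\cos\theta_1+a_2\cos\theta_2,\qquad \boldsymbol\omega=(\omega_1,\omega_2)=\frac{2\pi}{T}(m,n).
$$
The relative phase $\psi=n\theta_1-m\theta_2$, taken modulo $2\pi$, labels the closed orbits of time translation on the torus of phases.

The Zhang–Viñals equations for the surface height $h$ and the surface potential $\Phi$ are [4, 5]
$$
\begin{aligned}
\partial_th&=2\nu\nabla^2h+|\nabla|\Phi+\mathcal F(h,\Phi),\\
\partial_t\Phi&=2\nu\nabla^2\Phi+(\Sigma\nabla^2-g_0-f)h+\mathcal G(h,\Phi).
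\end{aligned}\tag{1}
$$
Here $\nu$ is the kinematic viscosity and $\Sigma$ is the surface tension divided by the density. We need only general properties of $\mathcal F$ and $\mathcal G$. They are autonomous and translation invariant, and they consist of quadratic and cubic terms with real, continuous Fourier symbols. They conserve the mean of $h$, which we set to zero, and do not involve the mean of $\Phi$.

For a wavenumber $k>0$, put $X=(h_k,k\Phi_k/w)$, where $w>0$ is a scale to be chosen. The linear problem is
$$
\dot X=\bigl[A(\theta+\boldsymbol\omega t)-2\nu k^2\bigr]X,\qquad
A=\begin{pmatrix}0&w\\-(\Omega^2+kf)/w&0\end{pmatrix},\tag{2}
$$
with $\Omega^2=g_0k+\Sigma k^3$. Removing the factor $e^{-2\nu k^2t}$ leaves Hill's equation
$$
\ddot u+(\Omega^2+kf)u=0.\tag{3}
$$

Let $U(t;\theta)$ be the fundamental matrix generated by $A$. Put $M=U(T;\theta)$ and $\Delta=\operatorname{tr}M$. We say that $k$ lies in a *tongue* at $\theta$ if $|\Delta|>2$. The eigenvalues of $M$ are then $\mu=\pm e^{\lambda T}$ and $1/\mu$, and we call $\lambda>0$ the *gain*. Outside the tongues the gain is zero. A mode is neutral when $\lambda=2\nu k^2$, so neutral modes always lie in tongues.

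The *index* of a tongue is the number of zeros per period of the growing Floquet solution of (3). A mode is *primary* if its index is $m$ or $n$, so that it oscillates at half of one of the driving frequencies. By a *bicritical point* we mean one at which no wavenumber grows and a primary mode of each kind is neutral.

### 2.2. Resonant triad interactions.

Let $q$ be a real unit eigenvector of $M$ for $\mu$, and let $\tilde q$ be the left eigenvector with $\tilde q\cdot q=1$. The Floquet mode and its adjoint are
$$
v(t)=e^{-\lambda t}U(t)q,\qquad \tilde v(t)^{\mathsf T}=e^{\lambda t}\tilde q^{\mathsf T}U(t)^{-1}.
$$
Consider three modes with $\mathbf k_1+\mathbf k_2+\mathbf k_3=0$ and amplitudes $Z_1,Z_2,Z_3$. The quadratic terms of (1) force the first mode through a constant real bilinear map $B$. Projecting and averaging gives
$$
\dot Z_1=\varepsilon_1Z_1+\alpha\bar Z_2\bar Z_3+\cdots,\qquad
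\alpha(\theta)=\frac1{2T}\int_0^{2T}\tilde v_1\cdot B(v_2,v_3)\,dt,\tag{4}
$$
where $\varepsilon_1=\lambda_1-2\nu k_1^2$. This covers hexagons, rhomboids and the collinear $1:2$ resonance.

Let $\beta$ be the corresponding coefficient in the equation for $Z_3$. If that mode is weakly damped, eliminating it adds $-\alpha\beta/\varepsilon_3$ to a cubic coefficient. This is the divergence studied in [5].

### 2.3. Normal form symmetries.

Suppose that $k$ lies in a tongue at *every* real $\theta$. We can then write $q=(\cos\eta,-\sin\eta)$ with $\eta$ continuous on $\mathbb R^2$. The eigenline is periodic in $\theta$, so
$$
\eta(\theta+2\pi\mathbf j)=\eta(\theta)+\pi\,\ell\cdot\mathbf j,\qquad \mathbf j\in\mathbb Z^2,
$$
for some $\ell\in\mathbb Z^2$. We call $\ell$ the *label* of the mode. Along an orbit, $\dot\eta=w>0$ whenever $u=0$. Hence the index is $m\ell_1+n\ell_2$.

**Proposition 1.** *Suppose the three modes of a triad have labels, and let $\sigma\in\mathbb Z_2^2$ be their sum modulo 2.*

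*(a) If $m\sigma_1+n\sigma_2$ is odd, then $\alpha\equiv0$.*

*(b) If $\sigma\neq0$, there is a phase $\psi_0$ such that $\alpha=0$ whenever $\psi\equiv\psi_0\pmod{2\pi}$.*

*Proof.* The function $\alpha$ is real and continuous on $\mathbb R^2$, and
$$
\alpha(\theta+2\pi\mathbf j)=(-1)^{\sigma\cdot\mathbf j}\alpha(\theta).
$$
By continuity in $s$, the vector $q(\theta+s\boldsymbol\omega)$ is a positive multiple of $U(s;\theta)q(\theta)$. Therefore $\alpha(\theta+s\boldsymbol\omega)$ is a positive multiple of $\alpha(\theta)$. Taking $s=T$ proves (a). In case (b), the intermediate value theorem gives a zero, and $\alpha$ vanishes on the whole orbit through it. ∎

Part (a) is the rule of [5, 6]. Part (b) applies also to triads which that rule allows.

The zero persists if $k,a_1,a_2$ are varied continuously and periodically with $\psi$, for instance to follow the bicritical point, provided the labels remain defined. Indeed, at $\theta=0$ the forcing is even in time, so $\operatorname{diag}(1,-1)$ conjugates $M$ to $M^{-1}$. Thus $q(0)$ never lies on a coordinate axis, and a closed path in the other parameters cannot reverse its sign.

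If the two critical modes have labels $(1,0)$ and $(0,1)$, then *every* triad formed from them has $\sigma\ne0$. These labels do not follow from the indices alone. For example, when $m/n=1/2$ and $a_2=0$, the tongue of index 2 has label $(2,0)$. We therefore need a condition that guarantees them.

## 3. Primary tongues at finite damping.

### 3.1. Complex forcing phases.

Choose $y=(y_1,y_2)$ with $y_1,y_2>0$, and define
$$
Q^2=\tfrac12k^2\bigl(a_1^2\cosh2y_1+a_2^2\cosh2y_2\bigr),\qquad
w=(\Omega^4+Q^2)^{1/4},\qquad
\Lambda=\sqrt{\tfrac12(w^2-\Omega^2)}.\tag{5}
$$
For complex $\theta$, the Hermitian part of $A$ has eigenvalues $\pm|w^2-\Omega^2-kf|/(2w)$. If $|\operatorname{Im}\theta_j|\le y_j$ for $j=1,2$, the time average of $|w^2-\Omega^2-kf|^2$ is at most
$$
(w^2-\Omega^2)^2+Q^2=4w^2\Lambda^2.
$$
The Gronwall and Cauchy–Schwarz inequalities then give
$$
\|U(t;\theta)^{\pm1}\|\le e^{\Lambda T},\qquad |t|\le T.\tag{6}
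$$

Now take a primary mode with gain $\lambda>0$ at one real phase $\theta^*$. Put
$$
Y=ny_1+my_2,\qquad R=Y-(\Lambda-\lambda)T,\qquad \kappa=1-e^{-\lambda T}.
$$
Our condition is
$$
S:=R-\log\frac{17}{\kappa^2}>0,\qquad R>y_j+\log\frac4\kappa,\tag{7}
$$
where $j=1$ for index $m$ and $j=2$ for index $n$. For a neutral mode $\lambda=2\nu k^2$, so (7) can be checked directly from the critical wavenumber and the forcing amplitudes.

### 3.2. Determination of the labels.

**Proposition 2.** *Assume (7). In the strip $|\operatorname{Im}\psi|\le S$ we have $|\Delta|>2$, and the expanding eigenvalue satisfies*
$$
1-|\mu|^{-1}\ge\kappa/\sqrt2.\tag{8}
$$
*The label of the mode is $(1,0)$ if its index is $m$, and $(0,1)$ if its index is $n$.*

*Proof.* Time translation conjugates $M$, so $\Delta$ is an entire, $2\pi$-periodic function of $\psi$ alone. By (6), its $l$th Fourier coefficient is at most $2e^{\Lambda T-|l|Y}$ in modulus. Also $\Lambda\ge\lambda$ by (6), so
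$$
e^{Y-S}-1\ge16e^{(\Lambda-\lambda)T}/\kappa^2 .
$$
Write $\Delta_*=\Delta(\theta^*)$. In the strip,
$$
|\Delta-\Delta_*|\le\frac{8e^{\Lambda T}}{e^{Y-S}-1}\le\tfrac12e^{\lambda T}\kappa^2=\tfrac12\bigl(|\Delta_*|-2\bigr).\tag{9}
$$
It follows that
$$
|\mu|\bigl(1-|\mu|^{-1}\bigr)^2\ge|\Delta|-2\ge\tfrac12e^{\lambda T}\kappa^2 .
$$
This proves (8) when $|\mu|\le e^{\lambda T}$, and (8) is immediate otherwise. In particular, the label is defined.

To find it, consider the entire function
$$
\zeta=M_{11}-M_{22}-i(M_{12}+M_{21}),\qquad |\zeta|\le2\|M\|.
$$
For real $\theta$, the matrix $M$ acts on $\xi=X_1-iX_2$ by $\xi\mapsto c\xi+\frac12\zeta\bar\xi$, where $\operatorname{Re}c=\Delta/2$. The real part of the eigenvalue equation for $\xi=e^{i\eta}$ is
$$
\operatorname{Re}\bigl(\zeta e^{-2i\eta}\bigr)=\mu-\mu^{-1}.
$$
The right side never vanishes. Hence $\zeta$ has winding numbers $\ell$ on the real torus. There, by (9),
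$$
|\zeta|\ge\sqrt{\Delta^2-4}\ge\sinh\lambda T\ge\tfrac12\kappa e^{\lambda T}.
$$

Let $\mathcal M(y')$ be the mean of $\log|\zeta(\theta+iy')|$ over real $\theta$. It is convex in $y'$, because $\log|\zeta|$ is plurisubharmonic. Near $y'=0$ it equals $\mathcal M(0)-\ell\cdot y'$, so it lies above this affine function everywhere. Taking $y'=\pm(y_1,-y_2)$ and using (6) and (7), we obtain
$$
|\ell_1y_1-\ell_2y_2|\le(\Lambda-\lambda)T+\log(4/\kappa)<Y-y_j.\tag{10}
$$
For index $m$ we have $\ell=(1,0)+l(n,-m)$ with $l\in\mathbb Z$, and the left side is $|y_1+lY|$. For index $n$ we have $\ell=(0,1)+l(n,-m)$, and it is $|lY-y_2|$. In both cases (10) forces $l=0$. ∎

## 4. Results.

### 4.1. Quadratic terms for a given frequency ratio.

**Theorem 1.** *Suppose the three modes of a triad are primary and satisfy (7) with a common $y$. Let $S$ be the least of their three values. Then there is a real $\psi_0$ such that, for all real $\theta$,*
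$$
|\alpha(\theta)|\le\frac{2^{3/2}\|B\|}{\kappa_1\kappa_2\kappa_3}\,
\frac{e^{(\Lambda_1+\Lambda_2+\Lambda_3)T}}{\sinh(S/2)}\,
\Bigl|\sin\frac{\psi-\psi_0}{2}\Bigr| .\tag{11}
$$

*Proof.* Propositions 1 and 2 supply the zero $\psi_0$. We use its periodic repetition to bound $\alpha$.

In the strip $|\operatorname{Im}\psi|\le S$, the gain of each mode extends analytically as $\lambda(\psi)=T^{-1}\log(\pm\mu)$, with positive real part. The spectral projection
$$
P=\frac{\mu-M^{-1}}{\mu-\mu^{-1}}
$$
is also analytic. Put
$$
V(t)=e^{-\lambda(\psi)t}U(t)P,\qquad \tilde V(t)=e^{\lambda(\psi)t}PU(t)^{-1}.
$$
Both are $T$-periodic up to sign. We have
$$
U(t)P=\frac{\mu U(t)-U(t-T)}{\mu-\mu^{-1}},\qquad
PU(t)^{-1}=\frac{\mu U(t)^{-1}-U(t+T)^{-1}}{\mu-\mu^{-1}}.
$$
Use the first identity on $[0,T]$ and the second on $[-T,0]$. Where (6) and (8) both hold, they give
$$
\|V(t)\|,\ \|\tilde V(t)\|\le\frac{e^{\Lambda T}}{1-|\mu|^{-1}}\le\frac{\sqrt2\,e^{\Lambda T}}{\kappa}.\tag{12}
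$$

Fix a real $\theta^\circ$, and let $q_1^\circ,q_2^\circ,q_3^\circ$ be the three unit eigenvectors there. Define the analytic function
$$
I(\theta)=\frac1{2T}\int_0^{2T}(q_1^\circ)^{\mathsf T}\,\tilde V_1\,B(V_2q_2^\circ,V_3q_3^\circ)\,dt .
$$
For real $\theta$ we have $P=q\tilde q^{\mathsf T}$, and therefore
$$
I=(q_1^\circ\cdot q_1)(\tilde q_2\cdot q_2^\circ)(\tilde q_3\cdot q_3^\circ)\,\alpha .
$$
Thus $I(\theta^\circ)=\alpha(\theta^\circ)$, and $I$ vanishes at all real points with $\psi\equiv\psi_0$.

Restrict to $\theta=\theta^\circ+z(y_1,-y_2)$ with $|\operatorname{Im}z|\le S/Y$, so that $\psi=\psi^\circ+Yz$. The quotient $I/\sin\frac12(\psi-\psi_0)$ is analytic and bounded in this strip. On its edges the denominator has modulus at least $\sinh(S/2)$. The maximum principle for a strip and (12) give (11) at $z=0$. ∎

### 4.2. Large $m+n$ at fixed damping.

The numerator in (11) can be removed when the frequency ratio approaches an irrational number. The quantity $R/N$ can be written without reference to $m$ or $n$, and we define
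$$
\rho=\sup_{y_1,y_2>0}\frac{\omega_2y_1+\omega_1y_2-2\pi(\Lambda-\lambda)}{\omega_1+\omega_2}.\tag{13}
$$

Consider a sequence of forcings of a fixed fluid, each with a triad of primary modes. Assume that the forcing amplitudes converge, and that the frequencies, wavenumbers and gains converge to positive limits. Assume also that $n/m$ tends to an irrational number $r$.

**Theorem 2.** *Let $\rho$ be the least of the three values of (13) at the limiting parameters. If $\rho>0$, then*
$$
\limsup_{N\to\infty}\frac1N\log\,\sup_\theta|\alpha(\theta)|\le-\frac\rho2 .\tag{14}
$$

We use two results of Avila [16, Theorems 5 and 6]. Let an entire, $2\pi$-periodic function $\mathcal A$ with values in $SL(2,\mathbb C)$ be iterated over $z\mapsto z+2\pi r$, with $r$ irrational. Let $L(b)$ be its Lyapunov exponent on the line $\operatorname{Im}z=b$.

- The function $L$ is convex and piecewise affine, with integer slopes.
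- If $L$ is positive and affine near $b$, the cocycle is uniformly hyperbolic on that line.

We also use the standard fact that uniform hyperbolicity persists under small changes of $\mathcal A$ and $r$, and that the invariant lines vary continuously.

*Proof.* Take $\mathcal A(z)=U(2\pi/\omega_1;(0,z))$. Let $\mathcal A_p$ be its $p$th iterate, and let $L$ refer to the limiting parameters. We first show that $L$ is constant on an explicit interval.

For each member of the sequence and each fixed $p$, submultiplicativity along the closed orbit through $\theta^*$ gives
$$
\frac{2\pi\lambda}{\omega_1}\le\frac1m\sum_{l=0}^{m-1}\frac1p\log\|\mathcal A_p(z^*+2\pi l/m)\|,
$$
where $(0,z^*)$ lies on that orbit. The right side is a Riemann sum. Letting $N\to\infty$ and then $p\to\infty$ yields
$$
L(0)\ge2\pi\lambda/\omega_1>0 .
$$

For an upper bound, put $b=ry_1+y_2$. Translation by the imaginary time $iy_1/\omega_1$ carries $\operatorname{Im}\theta=(0,-b)$ to $(y_1,-y_2)$, and conjugates the corresponding flows by bounded matrices. The estimate of Section 3.1, with long-time averages, therefore gives
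$$
L(b)=L(-b)\le2\pi\Lambda/\omega_1 .
$$
Here $L$ is even because $\mathcal A$ is real on the real axis.

Let $[-b_*,b_*]$ be the largest interval on which $L=L(0)$. Beyond $b_*$ the slope is at least one, so
$$
b_*\ge b-L(b)+L(0)\ge ry_1+y_2-2\pi(\Lambda-\lambda)/\omega_1 .
$$
Hence $b_*\ge(1+r)\rho$.

Now fix $0<b<(1+r)\rho$. The limiting cocycle is uniformly hyperbolic on $|\operatorname{Im}z|\le b$. The same holds for all late members of the sequence, so $\mu$, $P$, $V$ and $\tilde V$ are analytic there. The projections $P$ converge uniformly. So do the functions $\varphi(z)$ giving the logarithm of the stretching factor of $\mathcal A(z)$ on the expanding line.

Given $\delta>0$, equidistribution provides $p_0$ such that every average of the limiting $\varphi$ over $p_0$ consecutive iterates lies within $\delta$ of $L(0)$. For large $N$, the corresponding averages in the periodic problem lie within $2\delta$. Dividing an orbit into blocks of length $p_0$ shows that
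$$
\varphi_p(z):=\sum_{l<p}\varphi(z+2\pi ln/m)=pL(0)+o(N),\tag{15}
$$
uniformly for $0\le p\le m$ and $|\operatorname{Im}z|\le b$. At $t=2\pi p/\omega_1$,
$$
\|V\|=\|P(z)\|\,e^{\varphi_p-p\varphi_m/m},\qquad
\|\tilde V\|=\|P(z+2\pi pn/m)\|\,e^{p\varphi_m/m-\varphi_p}.
$$
Both are $e^{o(N)}$, and intermediate times cost only a bounded factor.

Since $\rho>0$, each mode satisfies (7) for large $N$ with some fixed $y$. The zero $\psi_0$ therefore exists. Repeat the last step of the proof of Theorem 1 on the line $\theta=(0,z)$, where $\psi=-mz$. This gives
$$
|\alpha(0,z)|\le e^{o(N)}/\sinh(mb/2)
$$
for real $z$. Every real phase reaches this section in bounded time, which changes $\alpha$ by a bounded factor. Finally $m(1+r)/N\to1$, and letting $b$ increase to $(1+r)\rho$ proves (14). ∎

The residue $\alpha\beta$ of the divergence described in Section 2.2 is thus at most $e^{-(\rho-o(1))N}$.

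### 4.3. Terms of higher order.

Suppose the sequence in Section 4.2 consists of bicritical points, with $\rho>0$ for both critical modes. Let $\mathcal K=-\mathcal K$ be a finite set of wavevectors on the two critical circles, converging along the sequence, and fix an order $p$.

We make the usual assumption that the other modes generated are damped. Specifically, each sum of at most $p$ members of $\mathcal K$ is, throughout the sequence, of one of three kinds:

- it is zero;
- it belongs to $\mathcal K$;
- it tends to a wavevector at which the limiting problem (2) is exponentially stable, uniformly in $\theta$.

Let $\tau_m$ reverse the signs of all amplitudes on the circle $k_m$, and define $\tau_n$ similarly. The symmetry of [5] is the single element $\tau_m^m\tau_n^n$.

**Theorem 3.** *For large $N$, the amplitude equations can be made autonomous through order $p$ by a transformation with coefficients at most $e^{o(N)}$. There is a $c>0$ such that every term of this normal form that breaks either $\tau_m$ or $\tau_n$ has coefficient $O(e^{-cN})$.*

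*Proof.* We work on $|\operatorname{Im}\theta_j|\le b$, with $b$ small and independent of $N$. A function has *class* $\sigma$ if it is multiplied by $(-1)^{\sigma\cdot\mathbf j}$ under $\theta\mapsto\theta+2\pi\mathbf j$. Write $D=\boldsymbol\omega\cdot\partial_\theta$, and let $\langle\cdot\rangle$ denote the orbit average over time $2T$. Two observations will be used.

(i) On functions with zero orbit average, $D$ has the inverse
$$
D^{-1}F=\frac1{2T}\int_0^{2T}t\,F(\theta+\boldsymbol\omega t)\,dt .
$$
It preserves class and has norm at most $T$.

(ii) An analytic function $F$ of class $\sigma$ with $DF=0$ is a Fourier series in $e^{il\psi/2}$, $l\in\mathbb Z$. Its $l$th coefficient is at most $e^{-|l|bN/2}\sup|F|$, and the constant term is absent if $\sigma\ne0$.

We first construct the linear modes. By the proof of Theorem 2 and bounded complex time translations, the projections $P$ converge uniformly on our domain. The limiting unit vector $q_\infty$ along the expanding line extends analytically to it if $b$ is small. For large $N$, the vector $\hat q=Pq_\infty$ is nonzero and has the class of the label. It satisfies $(A-D)\hat q=G\hat q$ for a periodic scalar $G$, which converges uniformly. Set
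$$
v=e^{\chi}\hat q,\qquad \chi=D^{-1}(G-\langle G\rangle).
$$
Then $(A-D)v=\langle G\rangle v$. The block argument leading to (15) gives $\chi=o(N)$, so $v$ and its dual $\tilde v$ are at most $e^{o(N)}$.

The growth rate $\varepsilon=\langle G\rangle-2\nu k^2$ is bounded and vanishes at $\theta^*$. By (ii), it is exponentially small once $b$ is halved.

Now substitute
$$
\sum_JW_J(\theta+\boldsymbol\omega t)Z^Je^{i\mathbf k_J\cdot\mathbf x},\qquad
\dot Z_{\mathbf k}=\varepsilon_{\mathbf k}Z_{\mathbf k}+\sum_{|J|\ge2,\ \mathbf k_J=\mathbf k}c_JZ^J
$$
into (1). Here $J$ is a multi-index, $\mathbf k_J=\sum J_{\mathbf k}\mathbf k$, and the first-order $W_J$ are the modes $v$. Terms with $\mathbf k_J=0$ affect only the mean of $\Phi$ and may be dropped. The others satisfy
$$
\bigl(D+J\cdot\varepsilon+2\nu|\mathbf k_J|^2-A\bigr)W_J+c_Jv=F_J,\tag{16}
$$
where $c_J$ occurs only if $\mathbf k_J\in\mathcal K$. The term $F_J$ is a polynomial, with bounded coefficients, in quantities of lower order. Inductively, it is at most $e^{o(N)}$ and has class $\sum J_{\mathbf k}\ell_{\mathbf k}$.

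For a damped wavevector, integration over the past solves (16) with a uniform bound. This is because uniform exponential stability persists under small changes of the parameters and for small $b$. The same integration treats the component in $\ker P$ at a critical wavevector $\mathbf k$. The remaining component, $\xi v$, obeys
$$
(D+J\cdot\varepsilon-\varepsilon_{\mathbf k})\xi+c_J=\tilde v\cdot F_J .
$$
Take $c_J=\langle\tilde v\cdot F_J\rangle$. Since $T\varepsilon\to0$, observation (i) and a Neumann series determine $\xi$.

These operations preserve analyticity, class and the bound $e^{o(N)}$, which completes the induction. Finally, $Dc_J=0$, and $c_J$ has class $\ell_{\mathbf k_J}+\sum J_{\mathbf k}\ell_{\mathbf k}$. By Proposition 2, this class is nonzero exactly when the term breaks $\tau_m$ or $\tau_n$. Observation (ii) then gives the result on the real torus. ∎

### 4.4. A viscosity threshold uniform in $m$ and $n$.

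We next show that suitable bicritical points exist for arbitrarily large $N$ at fixed viscosity. Choose units with $g_0=\omega_1=1$. Fix $\Sigma\ge0$ and a compact interval $\mathcal I\subset(1,\infty)$.

**Theorem 4.** *There are $\nu_0,C>0$, depending only on $\Sigma$ and $\mathcal I$, with the following property. For $0<\nu<\nu_0$, every coprime pair with $n/m\in\mathcal I$, and every phase, there is a bicritical point at which both critical modes satisfy (7). At this point $\rho\ge\log(1/C\nu)$, and every quadratic coefficient among these modes satisfies*
$$
|\alpha|\le C^N\nu^{N/2-4}.\tag{17}
$$

*Proof.* All constants below are independent of $m$, $n$ and $\theta$. Define $K_j$ by $\Omega(K_j)=\omega_j/2$. Put $a_j=4\nu K_j\omega_jF_j$, with $\frac12\le F_j\le2$. The $j$th *window* is the set of $k$ for which $\delta=\Omega(k)-\omega_j/2$ satisfies $|\delta|\le\nu^{1/3}$.

We first show that wavenumbers outside the windows are damped. Let $\Xi(t)$ be bounded, with $\operatorname{Im}\Xi\ge\Omega/2$, and put $\mathcal E=\dot\Xi+\Xi^2+\Omega^2+kf$. For a real solution of (3), direct differentiation gives
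$$
\frac{d}{dt}\log\frac{|\dot u-\Xi u|^2}{\operatorname{Im}\Xi}\le\frac{3|\mathcal E|}{\operatorname{Im}\Xi}.
$$
Thus $\lambda\le3\sup|\mathcal E|/\Omega$. Where they are needed, let $\Xi_1$ and $\Xi_2$ be the trigonometric polynomials solving
$$
\dot\Xi_1+2i\Omega\Xi_1=-kf,\qquad \dot\Xi_2+2i\Omega\Xi_2=-\Xi_1^2 .
$$
There are three ranges of $k$.

- If $4\Omega\le\min(\omega_1,\omega_2-\omega_1)$, then $\Xi_1=O(\nu k)$ and $\Xi_2=O(\nu^2k^{3/2})$. With $\Xi=i\Omega+\Xi_1+\Xi_2$ we have $\mathcal E=2\Xi_1\Xi_2+\Xi_2^2$, so $\lambda=O(\nu^3k^2)$.
- The choice $\Xi=i\Omega$ gives $\lambda=O(\nu\sqrt k)$. This is below $\nu k^2$ beyond a fixed wavenumber.
- On the remaining compact range, outside the windows, $\Xi_1=O(\nu^{2/3})$. The choice $\Xi=i\Omega+\Xi_1$ gives $\lambda=O(\nu^{4/3})$.

In each range $\lambda<2\nu k^2$ for small $\nu$.

In the $j$th window, write $u-i\dot u/\Omega=\xi e^{i(\theta_j+\omega_jt)/2}$. Then
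$$
\dot\xi=i\delta\xi+\frac{ikf}{2\Omega}\Bigl(\xi+e^{-i(\theta_j+\omega_jt)}\bar\xi\Bigr).
$$
The last term has mean $i\lambda_0\bar\xi$, where
$$
\lambda_0=\frac{ka_j}{4\Omega}=2\nu K_j^2F_j+O(\nu^{4/3}).
$$
Its other frequencies are bounded away from zero, so a periodic real-linear change of variable $1+O(\nu)$ removes them. Writing the new variable as $\varrho e^{i\vartheta}$, we find
$$
\dot\varrho/\varrho=\lambda_0\sin2\vartheta+O(\nu^{4/3}),\qquad
\dot\vartheta=\delta+\lambda_0\cos2\vartheta+O(\nu^{4/3}).\tag{18}
$$
Hence $\lambda\le\lambda_0+O(\nu^{4/3})$. At $\delta=0$, an interval of width $O(\nu^{1/3})$ about $\vartheta=\pi/4$ is forward invariant, which gives the reverse inequality. The maximum of $\lambda-2\nu k^2$ over the window is therefore
$$
2\nu K_j^2(F_j-1)+O(\nu^{4/3}).
$$
The two maxima are continuous in $(F_1,F_2)$. By the Poincaré–Miranda theorem they vanish together at some point, where $F_j=1+O(\nu^{1/3})$.

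For a neutral mode at this point, the first equation in (18) gives $\langle\sin2\vartheta\rangle=1-o(1)$. Consequently $\langle|\cos2\vartheta|\rangle=o(1)$. Multiplying the second equation by $\sin2\vartheta$ and averaging yields $\delta=o(\nu)$. Then $\dot\vartheta$ has opposite signs at $\vartheta=0$ and $\vartheta=\pi/2$ modulo $\pi$, so $\vartheta$ is bounded. The index is thus $\omega_jT/2\pi$, and the point is bicritical.

Finally take $y_1=y_2=\log(1/\nu)$. Then $\Lambda$, $w^{\pm1}$ and $\|B\|$ are bounded, $T=O(N)$, and $1/\kappa=O(1/\nu)$. It follows that
$$
R\ge N\log(1/\nu)-O(N),\qquad S\ge(N-2)\log(1/\nu)-O(N).
$$
Since $N\ge3$, both parts of (7) hold for small $\nu$, with $S\ge1$. The bound on $\rho$ follows from that on $R$, and (11) gives (17). ∎

For $N\ge\log(1/\nu)$, enlarging $C$ turns (17) into $|\alpha|\le C^N\nu^{(N-3)/2}$. The exponent of [7, 8] therefore holds as an upper bound even when $\gamma$, which is of order $\nu N$, is arbitrarily large.

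The damping estimates outside the windows do not use commensurability. They verify the damping assumption of Theorem 3 whenever the nonzero sums not in $\mathcal K$ stay away from zero and from the windows.

### 4.5. An example at moderate viscosity.

Silber and Skeldon [5] report a bicritical point of (2) for $m/n=4/5$ and $1/T=11$ Hz, with $\nu=0.209\ \mathrm{cm^2/s}$ and $\Sigma=20.6/0.95\ \mathrm{cm^3/s^2}$. The amplitudes are $(a_1,a_2)=3.13\,g_0(\cos63.11^\circ,\sin63.11^\circ)$. Substituting their values into (5) and (7), with $y=(2,\,1.2)$, gives:

| Index | $k$ (cm⁻¹) | $\gamma$ | $\lambda$ (s⁻¹) | $\Lambda$ (s⁻¹) | $R$ | Value $R$ must exceed |
|---|---|---|---|---|---|---|
| 4 | 7.14 | 0.31 | 21.3 | 134.8 | 4.48 | 3.54 |
| 5 | 9.35 | 0.53 | 36.5 | 146.1 | 4.84 | 2.91 |

Taking their data and their identification of the tongues as given, (7) holds for both modes, although $\gamma$ is not small. Their symmetry removes the triad $(k_4,k_4,k_5)$. Theorem 1 shows that the hexagon coefficient, and each coefficient of the triad $(k_5,k_5,k_4)$, also vanishes at some phase.

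At $N=9$ the numerical value of the bound (11) is not useful. However, $\rho\ge R/9>0.49$ for both modes. Theorem 2 therefore gives decay at least as fast as $e^{-0.24N}$ along sequences whose limiting data are sufficiently close to these.

## 5. Conclusions.

Translation through one forcing period detects only one combination of the two parities of a critical Faraday mode. We have shown that both parities are defined at finite damping under an explicit condition. The second forces an exact zero in every quadratic coefficient that the first allows, and analyticity converts that zero into exponential smallness. For large $m+n$, the contrast between even/odd and odd/even forcing thus disappears from the interactions among critical modes, up to exponentially small terms.

Triads whose labels sum to zero modulo 2 are not restricted. Examples are two critical modes of the same kind with a damped mode of label $(-2,2)$, and one critical mode of each kind with a mode of label $(-1,1)$. These correspond to the difference frequency interactions used in [6, 7, 9] to explain superlattice patterns.

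Our estimates are upper bounds. We have not shown that the rate (14) is optimal, and for fixed $N$ the power in (17) is weaker than the formal prediction of [7, 8]. The results concern coefficients of the amplitude equations and do not establish the stability of any pattern. They apply to any nonlinearity with the properties listed in Section 2.1, but rely on the linear problem being of Hill type. An extension to the Navier–Stokes equations would need a replacement for the trace estimate (9).
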